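\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\xne}{x_{\mathtt{NE}}}
\newcommand{\xopt}{x^0_{\mathtt{OPT}}}
\allowdisplaybreaks

\begin{document}

\title{Exact Limits of Taxation in Failure-Prone Systems\\ with Network Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study players with prospect-theoretic preferences who share a resource whose return and failure probability both grow with use, and whose investments are taxed at a uniform rate. Hota and Sundaram gave sufficient conditions for the equilibrium utilization to be monotone and continuous in the tax rate. We give necessary and sufficient conditions, valid for arbitrary heterogeneous preferences and over all tax rates. We locate every discontinuity, bound their number sharply, and reduce monotonicity to one inequality per player. We also describe the range of achievable utilizations, correcting the range stated in the earlier work. When the players share a sensitivity parameter $\alpha$, utilization is continuous and U-shaped until it falls to zero. Finally, we find in closed form the least loss aversion index $k$ that guarantees monotonicity. For identical players, the socially optimal utilization is achievable on every resource and for every population size if and only if $\alpha=1$ and $k\ge 1/2$.
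\end{abstract}

\section{Introduction}

Many shared systems become both more valuable and more likely to fail as their use grows. A file sharing platform, for instance, offers more content when it has more users, but is also more likely to be shut down. Its users face a gamble, and people evaluate gambles by weighing gains and losses differently, as described by \emph{prospect theory} \citep{KT79}. An authority that wants to keep such a system safe must anticipate how these users react to incentives.

The Fragile Common Pool Resource (CPR) game of \citet{HGS16} models this situation. \citet{HS21} added a tax proportional to each player's investment, and asked which levels of total investment, or \emph{utilization}, can be induced at equilibrium. For resources whose return falls with use, they showed that utilization decreases continuously to zero, which settles the question. For resources whose return rises with use (\emph{network effects}), they found that utilization can increase with the tax rate and can jump. Their main theorem, which concerns this case, gives a sufficient condition for one tax rate to yield less utilization than another. It also proves continuity up to the first rate at which some player is priced out of the resource. In this paper we analyze the network effects case over the whole range of tax rates.

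\subsection{Contributions}

Each player has an \emph{exit rate}, the tax rate at which the resource ceases to be profitable for her. She also has an \emph{exit level}, the one utilization at which she still breaks even at that rate. We show that these two numbers, which do not depend on the other players, govern the response to taxation.

\begin{enumerate}
\item For arbitrary preferences, Theorem~\ref{thm:general} gives the location and size of every jump. All jumps are downward, and their number is at most the number of distinct sensitivity parameters, a bound that is attained. The theorem also gives the largest utilization that a tax can induce, a finite necessary and sufficient test for monotonicity, and the gaps in the achievable range.
\item For a common sensitivity parameter and arbitrary loss aversion indices, Theorem~\ref{thm:common} shows that utilization is continuous until the \emph{last} player exits, and that it first falls and then rises. Either phase may be absent, and one inequality decides whether the rising phase occurs.
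\item Theorem~\ref{thm:threshold} gives the exact loss aversion threshold for monotonicity over all resources whose failure probability has elasticity at most $\gamma$. Corollary~\ref{cor:opt} identifies the preferences for which the socially optimal utilization is always achievable. The earlier guarantee covered identical players with $\alpha=1$ and $k\ge1$. Ours covers heterogeneous players with $\alpha_i=1$ and $k_i\ge1/2$, and neither condition can be relaxed.
\end{enumerate}
We also show, in Example~\ref{ex:range}, that the achievable range asserted in parts 4 and 5 of \citet[Theorem 1]{HS21} can fail for heterogeneous players.

\subsection{Related work}

The closest work is \citet{HS21}, together with its conference version \citep{HS16}. We take from it the model, the quantities $\bar t_i$, $\bar x_i$, $z_i^t$ and $y_i^t$, and the observation that an exit can cause a jump. The function $g_i$ that describes equilibrium investments comes from \citet{HGS16}. It is a replacement function in the sense of the theory of aggregative games \citep{Selten70,CH05}. Later work has treated pricing numerically \citep{VTP19}, a related game of team collaboration \citep{GBS19}, and games with several resources \citep{PPATP21}. We know of no later result that strengthens the main theorem of \citet{HS21}.

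General comparative statics for aggregative games \citep{AJ13} concern shocks that push players' incentives in a known direction, which a tax need not do here. \citet{CH12} find perverse comparative statics under loss aversion in a different setting, that of contests. Two standard ideas enter our proofs. One is that a nonnegative convex function divided by a positive concave function is quasiconvex \citep{ADSZ88}. The other is the intermediate value argument for functions that jump in only one direction, as in \citet{MR94}. What makes them applicable is a change of variable under which every $g_i$ becomes such a ratio.

\section{Prospect Theory}

A player $i$ values a change $z$ relative to her reference point at
\[
v_i(z)=\begin{cases} z^{\alpha_i}, & z\ge0,\\ -k_i(-z)^{\alpha_i}, & z<0.\end{cases}
\]
Here $\alpha_i\in(0,1]$ is her \emph{sensitivity parameter} and $k_i>0$ is her \emph{loss aversion index}. The pair $(\alpha_i,k_i)=(1,1)$ describes risk neutrality. As in \citet{HS21}, probabilities are not reweighted.

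\section{Fragile Common Pool Resource Game}

Each player $i\in\mathcal N=\{1,\dots,n\}$ invests $x_i\in[0,1]$ in the CPR and keeps $1-x_i$ in a safe resource with unit return. Let $x_T=\sum_i x_i$. With probability $p(x_T)$ the CPR fails and returns nothing. With probability $q(x_T):=1-p(x_T)$ it returns $1+r(x_T)$ per unit invested. We call the pair $(r,p)$ a \emph{resource}.

\section{Prospect-Theoretic Utility and Pure Nash Equilibrium under Taxation}

Under a tax rate $t\ge0$, player $i$ pays $tx_i$. Her reference point is the outcome of choosing $x_i=0$. Her expected utility is therefore $x_i^{\alpha_i}f_i(x_T,t)$, where
\begin{equation}\label{eq:f}
f_i(x,t):=v_i\big(r(x)-t\big)\,q(x)-k_i(1+t)^{\alpha_i}p(x).
\end{equation}
We write $f_{i,x}$ for $\partial f_i/\partial x$. The following is assumed throughout.

\begin{assumption}\label{ass}
\begin{enumerate}
\item The function $p$ is continuous, convex and strictly increasing on $[0,1]$, continuously differentiable on $[0,1)$, and equal to $1$ on $[1,\infty)$.
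\item The function $r$ is positive, concave, strictly increasing and continuously differentiable on $[0,1]$.
\item Every player satisfies $\max_{x\in[0,1]}f_i(x,0)>0$.
\end{enumerate}
\end{assumption}

These are the assumptions of \citet{HS21} for network effects, with continuity of $p$ at $1$ made explicit. The third item only removes players who never invest. We also follow their tie-breaking convention, which is part of our definition of a pure Nash equilibrium (PNE): \emph{a player who cannot obtain positive expected utility invests zero.}

The \emph{exit rate} $\bar t_i$ is the unique $t$ with $\max_x f_i(x,t)=0$, and $\bar t:=\max_i\bar t_i$. For $t\le\bar t_i$, the function $f_i(\cdot,t)$ has a unique maximizer $z_i^t$. The \emph{exit level} is $\bar x_i:=z_i^{\bar t_i}$. Lemma~\ref{lem:shape} justifies these definitions. We write $[z]^+=\max\{z,0\}$, and set $z/0=\infty$ for $z>0$. For $x\in(0,1)$ and $t\ge0$, let
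\begin{equation}\label{eq:g}
g_i(x,t):=\begin{cases}
\infty, & t<\bar t_i,\ x\le z_i^t,\\[2pt]
\dfrac{\alpha_i[f_i(x,t)]^+}{-f_{i,x}(x,t)}, & t<\bar t_i,\ x>z_i^t,\\[8pt]
0, & t\ge\bar t_i,
\end{cases}
\qquad G(x,t):=\sum_{i\in\mathcal N}g_i(x,t).
\end{equation}

\begin{proposition}\label{prop:pne}
For every $t\ge0$ there is a unique PNE. Its total investment $\xne(t)$ lies in $[0,1)$, and is positive if and only if $t<\bar t$. For every $x\in(0,1)$,
\begin{equation}\label{eq:sign}
\operatorname{sign}\big(\xne(t)-x\big)=\operatorname{sign}\big(G(x,t)-x\big).
\end{equation}
\end{proposition}

This is essentially Proposition 1 of \citet{HS21}. We prove it in Appendix~\ref{app:pne} because we need the form \eqref{eq:sign}.

\subsection{Social welfare}

Let $\xopt$ be the total investment at a maximizer of the untaxed welfare $\sum_i x_i^{\alpha_i}f_i(x_T,0)$. It is positive by Assumption~\ref{ass}. We use one result of \citet[Proposition 2]{HS21} without proof: for arbitrary preferences,
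\begin{equation}\label{eq:optle}
\xopt\le\xne(0).
\end{equation}

Suppose that all $\alpha_i=1$, or that all players are identical, and let player $1$ have the least loss aversion index. The best welfare at a given total $x$ with $f_1(x,0)>0$ is then $xf_1(x,0)$ in the first case and $n^{1-\alpha_1}x^{\alpha_1}f_1(x,0)$ in the second. Hence, in both cases, $\xopt$ is the untaxed investment of player $1$ when she plays alone.

\section{Main Results}

Let $\mathcal A:=\{\xne(t):t\ge0\}$ be the set of achievable utilizations.

\subsection{Players with arbitrary preferences}

Let $j$ be a player with the smallest exit rate. Parts 4 and 5 of \citet[Theorem 1]{HS21} assert that $\mathcal A$ contains $(\bar x_j,\xne(0)]$, and in particular contains $\xopt$ whenever $\xopt>\bar x_j$. This is correct for identical players, but not in general.

\begin{example}\label{ex:range}
Let $r(x)=3+6x$ and $p(x)=x$, with two players $(\alpha_1,k_1)=(1,\frac1{10})$ and $(\alpha_2,k_2)=(1,2)$. Where $r(x)\ge t$,
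\[
f_1(x,t)=3-t+(2.9+0.9t)x-6x^2,\qquad f_2(x,t)=3-t+(1-t)x-6x^2 .
\]
Thus $f_1(x,\frac{17}3)=-6(x-\frac23)^2$ and $f_2(x,3)=-2x-6x^2$, which gives $(\bar t_1,\bar x_1)=(\frac{17}3,\frac23)$ and $(\bar t_2,\bar x_2)=(3,0)$.

At $x=\frac35$ we have $f_1+xf_{1,x}=0.08t$. Hence $\xopt=\frac35$, and $g_1(\frac35,t)\ge\frac35$ for $t<\frac{17}3$, with strict inequality if $t>0$. Also $g_2(\frac35,0)>0$, because $f_2(\frac35,0)>0$. By \eqref{eq:sign}, $\xne(t)>\frac35$ for all $t<\frac{17}3$, and $\xne(t)=0$ afterwards. No level in $(0,\xopt]$ is achievable, although the first player to exit has exit level $0$.
\end{example}

The example shows that utilization need not approach $\bar x_j$ when player $j$ exits, because the remaining players can keep it higher. To account for them, let
\[
\xi(\tau):=\max\{\bar x_i:\bar t_i>\tau\},
\]
with $\xi(\tau)=0$ for $\tau\ge\bar t$. For a player with $\bar x_i>0$, let
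\begin{equation}\label{eq:ell}
\ell_i:=\alpha_i\bigg/\left[\frac{r'(\bar x_i)}{1+r(\bar x_i)}\cdot\frac{1+\bar t_i}{r(\bar x_i)-\bar t_i}-\frac{p'(\bar x_i)}{p(\bar x_i)}\right]^+ ,
\qquad T_i:=\lim_{t\uparrow\bar t_i}G(\bar x_i,t).
\end{equation}
By Lemmas~\ref{lem:cont} and~\ref{lem:tax}, the limit exists and is the sum of the following terms.
\begin{itemize}
\item A player $j$ with $\bar t_j\ne\bar t_i$ contributes $g_j(\bar x_i,\bar t_i)$.
\item A player $j$ with $\bar t_j=\bar t_i$ contributes $0$, $\ell_j$ or $\infty$, according as $\bar x_j$ is less than, equal to or greater than $\bar x_i$.
\end{itemize}
Thus $T_i$ can be evaluated without computing any equilibrium. We can now state the main result.

\begin{theorem}\label{thm:general}
Consider a Fragile CPR game satisfying Assumption~\ref{ass}, in which the sensitivity parameters take $d$ distinct values.
\begin{enumerate}
\item The function $\xne$ is right-continuous on $[0,\infty)$, and its left limit at $\tau>0$ is
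\[
\xne(\tau-)=\max\big(\{\xne(\tau)\}\cup\{\bar x_i:\bar t_i=\tau\}\big).
\]
Its set of discontinuities is therefore $\mathcal J=\{\bar t_i:\bar x_i>0,\ G(\bar x_i,\bar t_i)<\bar x_i\}$.

\item If $\bar x_i>\xne(\bar t_i)$, then $\alpha_j<\alpha_i$ for every $j$ with $\bar t_j>\bar t_i$. Consequently $|\mathcal J|\le d$. For every resource and every $d$ distinct sensitivity parameters, some choice of loss aversion indices gives $|\mathcal J|=d$.

\item If $0\le\tau<t$ and $\xne(t)>\xi(\tau)$, then $\xne(t)<\xne(\tau)$. Moreover,
\[
M(\tau):=\sup_{t\ge\tau}\xne(t)=\max\{\xne(\tau),\xi(\tau)\},
\]
and each level in $(\xi(0),\xne(0)]$ is achieved by exactly one tax rate.

\item The function $\xne$ is nonincreasing on $[0,\infty)$ if and only if $T_i\ge\bar x_i$ for every player with $\bar x_i>0$.

\item Let $\mu(\tau):=\inf_{0\le t<\tau}\xne(t)$. The closure of $\mathcal A$ is
\[
\overline{\mathcal A}=[0,M(0)]\setminus\bigcup_{\tau\in\mathcal J}\big(M(\tau),\mu(\tau)\big),
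\]
where an interval is empty if $M(\tau)\ge\mu(\tau)$. The only points of $\overline{\mathcal A}$ that can be missing from $\mathcal A$ are the left limits $\xne(\tau-)$ with $\tau\in\mathcal J$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:general}. By part 2, utilization is continuous as long as some player with the largest sensitivity parameter has not exited. By part 3, some tax raises utilization above its untaxed value if and only if $\xne(0)<\max_i\bar x_i$. Part 3 also shows that the range asserted by \citet{HS21} becomes correct once $\bar x_j$ is replaced by $\max_i\bar x_i$.

\subsection{Players with a common sensitivity parameter}

When the players differ only in loss aversion, we can describe the shape of $\xne$ completely.

\begin{theorem}\label{thm:common}
Suppose that Assumption~\ref{ass} holds and that $\alpha_i=\alpha$ for all $i$. Let $k_1=\min_ik_i$, and let $m$ be the number of players with $k_i=k_1$.
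\begin{enumerate}
\item The function $\xne$ is continuous on $[0,\bar t)$, and $\xne(\bar t-)=\bar x_1$.
\item There exist $0\le t_-\le t_+\le\bar t$ such that $\xne$ is strictly decreasing on $[0,t_-)$, constant on $[t_-,t_+)$, and strictly increasing on $[t_+,\bar t)$. If $\alpha<1$, then $t_-=t_+$.
\item The increasing phase is nonempty if and only if $\bar x_1>0$ and $m\ell_1<\bar x_1$.
\item If $t_-=\bar t$, then $\mathcal A=\{0\}\cup(\bar x_1,\xne(0)]$. Otherwise,
\[
\mathcal A=\{0\}\cup[\xne(t_-),\xne(0)]\cup[\xne(t_-),\bar x_1).
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:common}. Combined with \eqref{eq:optle}, part 4 says that $\xopt$ is achievable exactly when $\xopt>\bar x_1$ in the first case, and exactly when $\xopt\ge\xne(t_-)$ in the second. Without a common $\alpha$, both continuity and the U-shape can fail on $[0,\bar t)$.

\begin{example}\label{ex:shape}
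In Example~\ref{ex:range}, replace the second player by one with $(\alpha_2,k_2)=(\frac12,\frac14)$, and let $\tau=\frac{17}3$. For $x\in(0,1)$, we have $f_2(x,\tau)>0$ if and only if $(0.9x-0.4)(1-x)^2/x^2>\frac1{16}$. This inequality holds at $x=\frac59$ and is strictly reversed at $x=\frac35$. Hence $\tau<\bar t$ and $0<\xne(\tau)<\frac35$.

For $t$ slightly below $\tau$, we have $g_2(\frac23,t)=0$ and $g_1(\frac23,t)=\frac49$, so $\xne(t)<\frac23$. On the other hand, $\xne(\tau-)=\frac23$ by Theorem~\ref{thm:general}. Utilization thus climbs towards $\frac23$ and then drops to a positive level below $\frac35$.
\end{example}

\subsection{A sharp threshold for loss aversion}

We next ask which preferences make utilization monotone on a whole class of resources. For $\gamma\ge1$, let $\mathcal R_\gamma$ be the set of resources with $xp'(x)\le\gamma p(x)$ on $(0,1)$. It contains every resource whose $p$ is a polynomial of degree at most $\gamma$ with nonnegative coefficients, whatever $r$ may be. For an integer $m\ge1$, let $c:=\alpha(1+m\alpha/\gamma)$ and
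\begin{equation}\label{eq:kstar}
k^*(\alpha,\gamma,m):=\sup_{u>\gamma+m\alpha}\ \frac{u^{1-\alpha}}{[(c-1)u+c]^+}.
\end{equation}
This quantity is nonincreasing in $m$, and it is infinite when $c\le1$. When $c>1$, differentiation gives
\[
k^*(\alpha,\gamma,m)=\frac{U^{1-\alpha}}{(c-1)U+c},\qquad U=\max\left\{\gamma+m\alpha,\ \frac{(1-\alpha)c}{\alpha(c-1)}\right\}.
\]
In particular, $k^*(1,\gamma,m)=\dfrac{\gamma}{(\gamma+m)(m+1)}$.

\begin{theorem}\label{thm:threshold}
Let $\gamma\ge1$.
\begin{enumerate}
\item Consider a game satisfying Assumption~\ref{ass} on a resource in $\mathcal R_\gamma$. Let $m_i$ be the number of players with preferences $(\alpha_i,k_i)$. If $k_i\ge k^*(\alpha_i,\gamma,m_i)$ for every $i$, then $\xne$ is strictly decreasing on $[0,\bar t)$, and
\[
\mathcal A=[0,\xne(0)]\setminus\bigcup_{\tau\in\mathcal J}\big(\xne(\tau),\xne(\tau-)\big].
\]
The bound $xp'(x)\le\gamma p(x)$ is needed only at the positive exit levels.
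\item If $k<k^*(\alpha,\gamma,m)$, there is a resource in $\mathcal R_\gamma$, with $r$ affine, on which the utilization by $m$ players with preferences $(\alpha,k)$ is strictly increasing over an interval of tax rates.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:threshold}. As an illustration, $k^*(0.88,6,1)\approx1.21$. The estimates $\alpha=0.88$ and $k=2.25$ of \citet{TK92} therefore give monotone utilization on all of $\mathcal R_6$. In contrast, when $\alpha<1$ and $\gamma\ge m\alpha^2/(1-\alpha)$, no degree of loss aversion guarantees monotonicity on $\mathcal R_\gamma$.

Our last result, also proved in Appendix~\ref{app:threshold}, concerns the social optimum.

\begin{corollary}\label{cor:opt}
\begin{enumerate}
\item For arbitrary preferences, if $\xopt>\max_i\bar x_i$, then exactly one tax rate achieves $\xopt$.
\item Suppose that $\alpha_i=1$ and $k_i\ge\frac12$ for all $i$. Then, on every resource, $\xne$ is continuous and strictly decreasing on $[0,\bar t)$, and exactly one tax rate achieves $\xopt$. The same holds on $\mathcal R_\gamma$ for identical players with $k\ge k^*(\alpha,\gamma,1)$.
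\item If $\alpha<1$ or $k<\frac12$, there is a resource on which, for all large $n$, no tax rate achieves $\xopt$ in the game with $n$ players of preferences $(\alpha,k)$.
\end{enumerate}
\end{corollary}

\section{Discussions}

\subsection{Ties and optimal tax rates}

The tie-breaking convention matters at the rates $\tau\in\mathcal J$. Since utilities are continuous, any limit of equilibrium profiles as $t\uparrow\tau$ consists of mutual best responses at $\tau$. Its utilization is $\xne(\tau-)$, so uniqueness at $\tau$ would fail without the convention.

Theorem~\ref{thm:general} also extends the existence of optimal tax rates to the whole range. For a continuous objective $w$, such as revenue, the supremum of $w(\xne(t),t)$ over $[0,\bar t]$ is either attained or equal to $w(\xne(\tau-),\tau)$ for one of the at most $d$ rates $\tau\in\mathcal J$.

\subsection{Remaining questions}

When $\xne$ is not monotone, the endpoints $\mu(\tau)$ in Theorem~\ref{thm:general} are given by a one-dimensional minimization and not by a formula. That minimization is unimodal for a common sensitivity parameter. We do not know how many turning points $\xne$ can have between two jumps in general. For $\alpha<1$, we also do not claim that $k^*(\alpha,\gamma,1)$ is the least loss aversion index that makes $\xopt$ achievable throughout $\mathcal R_\gamma$.

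\section{Conclusion}

Under network effects, the response of a fragile resource to a uniform tax is controlled by the players' exit rates and exit levels. These determine where utilization jumps, how high a tax can push it, and whether it is monotone. Differences in loss aversion alone cause neither early jumps nor repeated changes of direction, whereas differences in sensitivity can cause both. The threshold $k^*$ separates the preferences for which a higher tax always reduces utilization from those for which it can backfire.

\appendix
\section*{Appendices}

\section{Characterization of the Pure Nash Equilibrium}\label{app:pne}

This appendix adapts arguments of \citet{HGS16} and \citet{HS21}. By Assumption~\ref{ass}, the functions $p$, $q$, $p'$ and $r'$ are positive on $(0,1)$. For $t<r(1)$, let $a_t:=\min\{x\in[0,1]:r(x)\ge t\}$.

\begin{lemma}\label{lem:shape}
The following hold for every player $i$.
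\begin{enumerate}
\item The function $t\mapsto\max_{x\in[0,1]}f_i(x,t)$ is continuous and strictly decreasing, with a unique zero $\bar t_i\in(0,r(1))$.
\item For $t\le\bar t_i$, the function $f_i(\cdot,t)$ is strictly concave on $[a_t,1]$ and has a unique maximizer $z_i^t<1$ on $[0,1]$, which is continuous in $t$. A point $x\in(0,1)$ exceeds $z_i^t$ if and only if $r(x)>t$ and $f_{i,x}(x,t)<0$. If $z_i^t>0$, then $r(z_i^t)>t$ and $f_{i,x}(z_i^t,t)=0$.
\item For $t<\bar t_i$, the set $\{x:f_i(x,t)>0\}$ is an interval containing $z_i^t$ and $\bar x_i$. Its right endpoint $y_i^t<1$ is a zero of $f_i(\cdot,t)$, and $y_i^t\to\bar x_i$ as $t\uparrow\bar t_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f_i$ is continuous and strictly decreasing in $t$, and $f_i(\cdot,r(1))<0$. With Assumption~\ref{ass}, this gives part 1.

For $t<r(1)$, the function $f_i(\cdot,t)$ is negative on $[0,a_t)$, on $[1,\infty)$, and at $a_t$ if $a_t>0$. On $(a_t,1)$,
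\[
f_{i,x}=\alpha_i(r-t)^{\alpha_i-1}r'q-(r-t)^{\alpha_i}p'-k_i(1+t)^{\alpha_i}p'.
\]
The first and third terms, taken with their signs, are nonincreasing in $x$, and the second is strictly decreasing. Hence $f_i(\cdot,t)$ is strictly concave on $[a_t,1]$. For $t\le\bar t_i$ its maximum is nonnegative, so the maximizer lies in $[a_t,1)$ and is unique. The unique maximizer of a jointly continuous function over a fixed compact set is continuous in the parameter. The remaining claims of part 2 follow from strict concavity.

For part 3, concavity shows that the set is an interval, and $f_i(\bar x_i,t)>f_i(\bar x_i,\bar t_i)=0$. Every limit point of $y_i^t$ as $t\uparrow\bar t_i$ is a zero of $f_i(\cdot,\bar t_i)$, and the only such zero is $\bar x_i$.
\end{proof}

\begin{lemma}\label{lem:cont}
On $(0,1)\times[0,\bar t_i)$, the function $g_i$ is continuous with values in $[0,\infty]$, is nonincreasing in $x$, and vanishes exactly when $x\ge y_i^t$.
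\end{lemma}

\begin{proof}
On $(z_i^t,1)$, the function $[f_i]^+$ is nonincreasing and $-f_{i,x}$ is positive and increasing. This gives monotonicity and the zero set. Since $z_i^t$ is continuous, $g_i$ is continuous at points with $x\ne z_i^t$. At a point with $x=z_i^t>0$, we have $f_i>0$ and $f_{i,x}=0$, so $g_i$ tends to $\infty$ there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pne}]
Let the players other than $i$ invest $\sigma$ in total. If $t\ge\bar t_i$ or $\sigma\ge y_i^t$, then player $i$ cannot obtain positive utility, and she invests zero. Otherwise her utility is positive on a nonempty open interval of investments. On that interval its logarithm, $\alpha_i\log x_i+\log f_i(\sigma+x_i,t)$, is differentiable and strictly concave. Her best response is then unique, and is characterized by $f_i>0$ and $\alpha_if_i+x_if_{i,x}=0$.

It follows that a profile with total $x\in(0,1)$ is a PNE if and only if $x_i=g_i(x,t)$ for all $i$. No profile with total at least $1$ is a PNE, and the zero profile is one exactly when $t\ge\bar t$.

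If $t\ge\bar t$, then $G(\cdot,t)=0$ and all claims follow. If $t<\bar t$, then Lemma~\ref{lem:cont} shows that $G(\cdot,t)$ is continuous, nonincreasing, positive near $0$ and zero near $1$. Hence $G(x,t)-x$ has a unique zero, at which it changes from positive to negative.
\end{proof}

\section{Proofs Pertaining to Arbitrary Preferences}\label{app:general}

\subsection{Preliminary results on the dependence on the tax rate}

Fix $x\in(0,1)$, evaluate $r,p,q$ and their derivatives at $x$, and let $\lambda:=r'/(1+r)$. For $t\in[0,r)$, we use as a new variable the ratio of the loss on failure to the gain on success,
\[
u:=\frac{1+t}{r-t}.
\]
It is continuous and strictly increasing in $t$. Since $r'/(r-t)=\lambda(1+u)$, we have $f_i=(r-t)^{\alpha_i}N_i(u)$ and $-f_{i,x}=(r-t)^{\alpha_i}D_i(u)$, where
\begin{equation}\label{eq:ND}
N_i(u):=q-k_ip\,u^{\alpha_i},\qquad D_i(u):=p'\,(1+k_iu^{\alpha_i})-\alpha_i\lambda q\,(1+u).
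\end{equation}
The function $N_i$ is convex and strictly decreasing. The function $D_i$ is concave, and strictly so if $\alpha_i<1$. By Lemma~\ref{lem:shape}, for $t<\bar t_i$,
\begin{equation}\label{eq:ratio}
g_i(x,t)=\frac{\alpha_i[N_i(u)]^+}{D_i(u)}\ \text{ if $t<r$ and $D_i(u)>0$},\qquad g_i(x,t)=\infty\ \text{ otherwise.}
\end{equation}

\begin{lemma}\label{lem:tax}
Let $x\in(0,1)$.
\begin{enumerate}
\item If $x<\bar x_i$, then $g_i(x,t)=\infty$ for all $t<\bar t_i$ close enough to $\bar t_i$.
\item If $x>\bar x_i$, then $g_i(x,\cdot)$ is continuous on $[0,\infty)$.
\item If $x\ge\bar x_i$, then $g_i(x,\cdot)$ is nonincreasing on $[0,\infty)$. If in addition $x>\bar x_i$ or $\alpha_i<1$, then $g_i(x,\tau)>g_i(x,t)$ whenever $\tau<t$ and $0<g_i(x,t)<\infty$.
\item If $x=\bar x_i$, then $g_i(x,t)\to\ell_i$ as $t\uparrow\bar t_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts 1 and 2 follow from Lemma~\ref{lem:cont}, because $z_i^t$ and $y_i^t$ both tend to $\bar x_i$.

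For part 3, let $x\ge\bar x_i$. We first note that $f_i(x,t)\le0$ implies $g_i(x,t)=0$. Indeed, if $t<\bar t_i$, then $\bar x_i$ lies in the interval where $f_i(\cdot,t)>0$, and so $x\ge y_i^t$. We may therefore assume that $f_i(x,0)>0$.

Let $t^*\in(0,\bar t_i]$ be the zero of $f_i(x,\cdot)$, so that $g_i(x,t)=0$ for $t\ge t^*$. Since $p>0$, we have $t^*<r$. Let $u^*$ be the corresponding value of $u$, so that $N_i(u^*)=0$. If $x=\bar x_i$, then $t^*=\bar t_i$ and $D_i(u^*)=0$. If $x>\bar x_i$, then $t^*<\bar t_i$ and $x=y_i^{t^*}$, so $D_i(u^*)>0$.

For $t<t^*$, equation \eqref{eq:ratio} gives $g_i(x,t)=\alpha_iB(u)/[A(u)]^+$, where
\[
B(u):=-\frac{N_i(u^*)-N_i(u)}{u^*-u}>0,\qquad
A(u):=\frac{D_i(u^*)}{u^*-u}-\frac{D_i(u^*)-D_i(u)}{u^*-u}.
\]
Since $N_i$ is convex, $B$ is nonincreasing. Since $D_i$ is concave and $D_i(u^*)\ge0$, the function $A$ is nondecreasing. It is strictly increasing if $D_i(u^*)>0$ or $\alpha_i<1$. This proves part 3.

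For part 4, we have $D_i(u^*)=0$ and $k_i(u^*)^{\alpha_i}=q/p$. As $u\uparrow u^*$,
\[
B(u)\to-N_i'(u^*)=\frac{\alpha_iq}{u^*},\qquad A(u)\to-D_i'(u^*)=\frac{\alpha_iq}{u^*}\Big(\lambda u^*-\frac{p'}{p}\Big).
\]
Hence $g_i(x,t)\to\alpha_i/[\lambda u^*-p'/p]^+=\ell_i$.
\end{proof}

\begin{lemma}\label{lem:order}
If $\bar t_j>\bar t_i$ and $\alpha_j\ge\alpha_i$, then $\xne(\bar t_i)>\bar x_i$.
\end{lemma}

\begin{proof}
Let $\tau=\bar t_i$ and $\rho(x)=(r(x)-\tau)/(1+\tau)$. For $x\in(a_\tau,1)$ and any player $l$,
\begin{equation}\label{eq:bracket}
f_l(x,\tau)=(1+\tau)^{\alpha_l}p(x)\left[\rho(x)^{\alpha_l}\frac{q(x)}{p(x)}-k_l\right].
\end{equation}
Since $\tau<\bar t_j$, we have $\xne(\tau)>0$. Moreover $g_j(\xne(\tau),\tau)$ is finite, so $\xne(\tau)>z_j^\tau$. It therefore suffices to show that $z_j^\tau\ge\bar x_i$.

Suppose not, and pick $x\in(z_j^\tau,\bar x_i)$ with $f_j(x,\tau)>0$. Since $f_i(x,\tau)\le0=f_i(\bar x_i,\tau)$, the function $\rho^{\alpha_i}q/p$ is at least as large at $\bar x_i$ as at $x$. The same is true of $\rho^{\alpha_j}q/p$, because $\rho^{\alpha_j-\alpha_i}$ is nondecreasing. As $p$ is strictly increasing, \eqref{eq:bracket} gives $f_j(\bar x_i,\tau)>f_j(x,\tau)$. This is impossible, since $f_j(\cdot,\tau)$ decreases to the right of $z_j^\tau$.
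\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\noindent\textbf{Part 1 (jumps).} For each $x\in(0,1)$, the function $G(x,\cdot)$ is right-continuous, by Lemma~\ref{lem:cont} and \eqref{eq:g}. For $x\ne\xne(\tau)$, the sign of $G(x,t)-x$ is thus constant on a right neighborhood of $\tau$. By \eqref{eq:sign}, $\xne$ is right-continuous.

Let $b$ be the claimed left limit at $\tau$. If $x\in(b,1)$, then every $g_i(x,\cdot)$ is continuous at $\tau$; for players with $\bar t_i=\tau$ this is part 2 of Lemma~\ref{lem:tax}. Hence $G(x,t)<x$, and so $\xne(t)<x$, for $t$ near $\tau$.

If $x\in(0,b)$, there are two cases. If $x<\bar x_i$ for some $i$ with $\bar t_i=\tau$, then $G(x,t)=\infty$ for $t$ slightly below $\tau$, by part 1 of Lemma~\ref{lem:tax}. Otherwise $x<\xne(\tau)$, and $\liminf_{t\uparrow\tau}G(x,t)\ge G(x,\tau)>x$, because the players with $\bar t_i=\tau$ contribute nothing to $G(x,\tau)$. In both cases $\xne(t)>x$ for $t$ slightly below $\tau$. Thus $\xne(\tau-)=b$. The description of $\mathcal J$ now follows from \eqref{eq:sign}.

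\medskip\noindent\textbf{Part 2 (number of jumps).} The first claim follows from Lemma~\ref{lem:order}. For each $\tau\in\mathcal J$, choose a player $i$ with $\bar t_i=\tau$ and $\bar x_i>\xne(\tau)$. The sensitivity parameters of the chosen players strictly decrease as $\tau$ increases, so $|\mathcal J|\le d$.

To attain the bound, let $\alpha_1>\dots>\alpha_d$ and fix $\tau\in(r(0),r(1))$, so that $a_\tau>0$. For $t\in[\tau,r(1))$, let
\[
K_i(t):=\max_{x\in[a_\tau,1]}\left(\frac{[r(x)-t]^+}{1+t}\right)^{\alpha_i}\frac{q(x)}{p(x)} .
\]
This function is positive and continuous. By \eqref{eq:bracket} with $t$ in place of $\tau$, a player with preferences $(\alpha_i,K_i(t))$ has exit rate $t$.

Let $\zeta_i$ be the exit level of the player $(\alpha_i,K_i(\tau))$. It maximizes $\alpha_i\log\rho+\log(q/p)$ on $(a_\tau,1)$, with $\rho$ as in Lemma~\ref{lem:order}. Adding the optimality inequalities for $i$ and $i+1$ gives $\rho(\zeta_i)\ge\rho(\zeta_{i+1})$, that is, $\zeta_i\ge\zeta_{i+1}$. Equality is impossible, since the two first order conditions would then force $r'(\zeta_i)=0$. Hence $\zeta_1>\dots>\zeta_d>0$.

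Now take $d$ players with $k_i=K_i(\tau+i\delta)$, so that $\bar t_i=\tau+i\delta$. As $\delta\downarrow0$, each $f_j(\cdot,\bar t_i)$ converges uniformly on $[0,1]$ to a continuous function whose only zero is $\zeta_j$. Therefore $\bar x_j\to\zeta_j$, and $y_j^{\bar t_i}\to\zeta_j$ for $j>i$. We have $\xne(\bar t_d)=0$, and $\xne(\bar t_i)<\max_{j>i}y_j^{\bar t_i}$ for $i<d$. For small $\delta$ it follows that $\xne(\bar t_i)<\bar x_i$ for every $i$, and so $|\mathcal J|=d$.

\medskip\noindent\textbf{Part 3 (largest utilization).} Let $x=\xne(t)>\xi(\tau)$, so that $G(x,t)=x$. Players with $\bar t_i\le\tau$ contribute nothing to $G(x,\cdot)$ on $[\tau,\infty)$, and all others have $\bar x_i<x$. At least one of them has $0<g_i(x,t)<\infty$. Part 3 of Lemma~\ref{lem:tax} gives $G(x,\tau)>G(x,t)=x$, and hence $\xne(\tau)>x$.

This shows that $M(\tau)\le\max\{\xne(\tau),\xi(\tau)\}$. The reverse inequality holds because $\xne(\bar t_i-)\ge\bar x_i$ for every $i$.

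Finally, let $x\in(\xi(0),\xne(0)]$. The function $G(x,\cdot)$ is continuous by Lemma~\ref{lem:tax}, is at least $x$ at $t=0$, and vanishes at $\bar t$. It therefore equals $x$ at some rate, which achieves $x$. That rate is unique by the first claim, since $\xi$ is nonincreasing.

\medskip\noindent\textbf{Part 4 (monotonicity).} Suppose that $\xne$ is nonincreasing and that $\bar x_i>0$. For $t<\bar t_i$ we have $\xne(t)\ge\xne(\bar t_i-)\ge\bar x_i$, and so $G(\bar x_i,t)\ge\bar x_i$. Hence $T_i\ge\bar x_i$.

Conversely, suppose that all the inequalities hold. By part 3, it suffices to show that $\xne(\tau)\ge\xi(\tau)$ for every $\tau$. This is clear if $\xi(\tau)=0$. Otherwise, choose $i$ with $\bar t_i>\tau$ and $\bar x_i=\xi(\tau)$. Every player $j$ with $\bar t_j>\tau$ has $\bar x_j\le\bar x_i$, so $G(\bar x_i,\cdot)$ is nonincreasing on $[\tau,\infty)$ by part 3 of Lemma~\ref{lem:tax}. Thus $G(\bar x_i,\tau)\ge T_i\ge\bar x_i$, and \eqref{eq:sign} gives $\xne(\tau)\ge\bar x_i$.

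\medskip\noindent\textbf{Part 5 (achievable range).} By part 1, and because $\xne=0$ on $[\bar t,\infty)$, we have $\overline{\mathcal A}=\mathcal A\cup\{\xne(\tau-):\tau\in\mathcal J\}$. For each $\tau>0$, every value of $\xne$ is at least $\mu(\tau)$ or at most $M(\tau)$. This gives the inclusion $\subseteq$.

For the other inclusion, let $x\in[0,M(0)]\setminus\overline{\mathcal A}$, so that $0<x<M(0)$. We claim that $\xne(t_0)<x$ implies $\xne<x$ on $[t_0,\infty)$. If not, let $t_1=\inf\{t>t_0:\xne(t)>x\}$. Right-continuity gives $\xne(t_1)\ge x$, so $t_1>t_0$. Part 1 gives $\xne(t_1)\le\xne(t_1-)\le x$. Thus $x\in\mathcal A$, a contradiction.

Let $\tau=\inf\{t:\xne(t)<x\}$. By right-continuity and the claim, $\xne<x$ on $[\tau,\infty)$. Since $x<M(0)$, we have $\tau>0$, and $\xne>x$ on $[0,\tau)$. Hence $\tau\in\mathcal J$ and $M(\tau)\le x\le\mu(\tau)$. Both inequalities are strict, because $M(\tau)$ and $\mu(\tau)$ belong to $\overline{\mathcal A}$. \qed

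\section{Proofs Pertaining to a Common Sensitivity Parameter}\label{app:common}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
\textbf{Part 1 (continuity).} Since $f_i\le f_1$, we have $\bar t=\bar t_1$. By part 2 of Theorem~\ref{thm:general}, there is no jump before $\bar t$. If $\bar t_i=\bar t$, then
\[
0=f_i(\bar x_i,\bar t)\le f_1(\bar x_i,\bar t)\le0 .
\]
This forces $\bar x_i=\bar x_1$, and it also forces $k_i=k_1$ when $\bar x_1>0$. In particular, $\xne(\bar t-)=\bar x_1$.

\medskip\noindent\textbf{Part 2 (shape).} Fix $x\in(0,1)$ and use the notation of \eqref{eq:ND}. The set
\[
I:=\{t\in[0,\bar t):t<r,\ D_1(u)>0\}
\]
is an interval, possibly empty, because $D_1$ is concave. For $t\in[0,\bar t)\setminus I$, we have $g_1(x,t)=\infty$, and so $\xne(t)>x$.

For $t\in I$, we have $D_i\ge D_1>0$ and $g_i=\alpha[N_i]^+/D_i$ for every $i$. This includes the players with $t\ge\bar t_i$, for whom both sides vanish. Hence
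\[
G(x,t)=\max_{S\subseteq\mathcal N}\ \sum_{i\in S}\frac{\alpha N_i(u)}{D_i(u)} .
\]
The key identity is
\[
p'N_i(u)+pD_i(u)=p'-\alpha\lambda pq\,(1+u)=:C(u),
\]
whose right side is affine in $u$ and does not depend on $i$. For nonempty $S$, let $H_S:=(\sum_{i\in S}1/D_i)^{-1}$. Substituting $N_i/D_i=(C/D_i-p)/p'$ gives
\[
x-\sum_{i\in S}\frac{\alpha N_i}{D_i}=\frac{\alpha}{p'H_S}\left[\Big(\frac{xp'}{\alpha}+|S|p\Big)H_S-C\right].
\]
For $S=\emptyset$, the left side is $x>0$. By \eqref{eq:sign}, for $t\in I$ the difference $x-\xne(t)$ therefore has the same sign as
\[
\Phi(u):=\min_{S\ne\emptyset}\left[\Big(\frac{xp'}{\alpha}+|S|p\Big)H_S(u)-C(u)\right].
\]
By the Cauchy--Schwarz inequality,
\[
H_S=\min\Big\{\sum_{i\in S}\theta_i^2D_i:\ \theta_i\ge0,\ \sum_{i\in S}\theta_i=1\Big\}.
\]
Each $H_S$, and hence $\Phi$, is thus concave in $u$. Since the minima are attained, they are strictly concave if $\alpha<1$. We draw three conclusions about $\xne$ on $[0,\bar t)$.
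\begin{itemize}
\item Every sublevel set is an interval.
\item A level above the infimum is taken at most twice, since a concave function that is positive somewhere has at most two zeros.
\item If $\alpha<1$, every level is taken at most twice.
\end{itemize}

Extend this restriction of $\xne$ continuously to $[0,\bar t]$, with value $\bar x_1$ at $\bar t$. The extension is quasiconvex. Its minimizers form an interval $[t_-,t_+]$, and it is nonincreasing on $[0,t_-]$ and nondecreasing on $[t_+,\bar t]$. The second conclusion makes both monotonicities strict, and the third gives $t_-=t_+$ when $\alpha<1$.

\medskip\noindent\textbf{Parts 3 and 4 (rising phase and range).} We have $t_+=\bar t$ if and only if $\xne(t)\ge\bar x_1$ for all $t$ slightly below $\bar t$. This is automatic if $\bar x_1=0$. If $\bar x_1>0$, then only the $m$ players with $k_i=k_1$ have exit rate $\bar t$, so $G(\bar x_1,t)=mg_1(\bar x_1,t)$ for such $t$. By Lemma~\ref{lem:tax}, this is nonincreasing in $t$ and tends to $m\ell_1$. The condition is therefore equivalent to $m\ell_1\ge\bar x_1$, which proves part 3. Part 4 follows from parts 1 and 2 by the intermediate value theorem.
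\end{proof}

\section{Proofs Pertaining to the Loss Aversion Threshold}\label{app:threshold}

Consider a player with preferences $(\alpha,k)$ and exit level $\bar x>0$. We drop her index, so that $\bar t$ denotes her own exit rate. Evaluating all functions at $\bar x$, let
\[
u:=\frac{1+\bar t}{r-\bar t},\qquad e:=\frac{\bar xp'}{p},\qquad \eta:=\frac{\bar xr'}{1+r},\qquad L:=\frac{u+u^{1-\alpha}/k}{1+u}.
\]
Concavity and positivity of $r$ give $\bar xr'\le r-r(0)<1+r$, so $0<\eta<1$. The equations $N(u)=0$ and $D(u)=0$ read
\begin{equation}\label{eq:exit}
p=\frac1{1+ku^\alpha},\qquad e=\alpha\eta q\,(1+u)=\frac{\alpha\eta u}{L}.
\end{equation}
By \eqref{eq:ell}, $\ell=\alpha\bar x/[\eta u-e]^+$. Consequently,
\begin{equation}\label{eq:test}
m\ell\le\bar x\iff\eta u\ge e+m\alpha\iff L\ge\alpha\Big(1+\frac{m\alpha}{e}\Big),
\end{equation}
and the same equivalences hold with strict inequalities.

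\begin{lemma}\label{lem:suff}
If $e\le\gamma$ and $k\ge k^*(\alpha,\gamma,m)$, then $m\,g(\bar x,t)>\bar x$ for all $t<\bar t$.
\end{lemma}

\begin{proof}
Since $k^*$ is finite, $c>1$. By Lemma~\ref{lem:tax}, the claim holds if $m\ell>\bar x$, and also if $m\ell=\bar x$ and $\alpha<1$. It remains to rule out the case $m\ell<\bar x$, and the case $m\ell=\bar x$ with $\alpha=1$. We show that $k<k^*$ in both.

For $s\in(0,\gamma]$, let
\[
c_s:=\alpha\Big(1+\frac{m\alpha}{s}\Big)\ge c>1,\qquad \phi_s(w):=\frac{w^{1-\alpha}}{(c_s-1)w+c_s}\quad(w>0).
\]
The value $\phi_s(w)$ is strictly increasing in $s$. Let $u_0:=\gamma+m\alpha$, so that $k^*=\sup_{w\ge u_0}\phi_\gamma(w)$. The last inequality in \eqref{eq:test} says that $k\le\phi_e(u)$, and it is strict if $m\ell<\bar x$. The middle inequality, together with $\eta<1$, gives $u>e+m\alpha$.

Suppose that $u>u_0$. Then $k\le\phi_e(u)\le\phi_\gamma(u)\le k^*$. The first inequality is strict if $m\ell<\bar x$. The last is strict if $\alpha=1$, because $\phi_\gamma$ is then strictly decreasing.

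Suppose that $u\le u_0$. Then $e<u-m\alpha\le\gamma$, and so
\[
k\le\phi_e(u)<\phi_{u-m\alpha}(u)=\frac{u^{1-\alpha}-m\alpha u^{-\alpha}}{(m+1)\alpha-(1-\alpha)u}=:\psi(u).
\]
On $(m\alpha,u_0]$, the numerator of $\psi$ is positive and increasing. Since $\psi$ is positive there, its denominator is positive too, and it is nonincreasing. Hence $\psi(u)\le\psi(u_0)=\phi_\gamma(u_0)\le k^*$.
\end{proof}

The next lemma shows that the relations \eqref{eq:exit} and the bound $\eta<1$ are the only constraints at the exit point.

\begin{lemma}\label{lem:realize}
Fix $(\alpha,k)$, $u>0$ and $\eta\in(0,1)$. Let $\pi:=1/(1+ku^\alpha)$, $e:=\alpha\eta(1-\pi)(1+u)$, and $\gamma\ge\max\{1,e\}$. Define
\[
p(x)=p_0+(1-p_0)x^\gamma,\qquad p_0=\pi\Big(1-\frac e\gamma\Big),\qquad 1+r(x)=\Lambda\Big(1-\eta+\frac{\eta x}{x^\circ}\Big),
\]
where $x^\circ\in(0,1)$ solves $p(x^\circ)=\pi$. For all large $\Lambda$, this resource lies in $\mathcal R_\gamma$, and a player with preferences $(\alpha,k)$ satisfies Assumption~\ref{ass}. Her exit level is $x^\circ$, and her exit point has the prescribed values of $u$, $e$ and $\eta$.
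\end{lemma}

\begin{proof}
We have $0\le p_0<\pi<1$, so $x^\circ$ exists. Since $xp'(x)=\gamma(p(x)-p_0)$, the elasticity of $p$ is at most $\gamma$ everywhere and equals $e$ at $x^\circ$. Also $x^\circ r'/(1+r(x^\circ))=\eta$.

Take $\Lambda$ so large that $r(0)>0$ and $\tau:=\Lambda u/(1+u)-1>0$. Then $(1+\tau)/(r(x^\circ)-\tau)=u$. At $x^\circ$ we obtain $N(u)=1-\pi-ku^\alpha\pi=0$ and $x^\circ D(u)=e-\alpha\eta(1-\pi)(1+u)=0$. By concavity, $f(\cdot,\tau)$ attains its maximum value $0$ at $x^\circ$. Hence $\bar t=\tau>0$ and $\bar x=x^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
\textbf{Part 1 (sufficiency).} Let $\tau<\bar t_i$. If $\bar x_i>0$, then Lemma~\ref{lem:suff} gives $G(\bar x_i,\tau)\ge m_ig_i(\bar x_i,\tau)>\bar x_i$, so $\xne(\tau)>\bar x_i$. The last inequality also holds if $\bar x_i=0$. Therefore $\xne(\tau)>\xi(\tau)$ for every $\tau<\bar t$.

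For $t>\tau$, either $\xne(t)\le\xi(\tau)$ or part 3 of Theorem~\ref{thm:general} applies. In both cases $\xne(t)<\xne(\tau)$. The formula for $\mathcal A$ follows from this strict monotonicity and part 1 of Theorem~\ref{thm:general}.

\medskip\noindent\textbf{Part 2 (sharpness).} Since $k<k^*$, definition \eqref{eq:kstar} provides $u>\gamma+m\alpha$ with $u^{1-\alpha}/k>(c-1)u+c$. Equivalently, $L>c$. This implies $m\alpha^2/(L-\alpha)<\gamma$. Moreover,
\[
L>c=\frac{\alpha(\gamma+m\alpha)}{\gamma}>\frac{\alpha u}{u-m\alpha},
\]
which rearranges to $m\alpha^2/(L-\alpha)<\alpha u/L$. We may therefore choose $e$ with
\[
\frac{m\alpha^2}{L-\alpha}<e<\min\Big\{\gamma,\frac{\alpha u}{L}\Big\}.
\]
Set $\eta:=eL/(\alpha u)\in(0,1)$. This agrees with \eqref{eq:exit}, so Lemma~\ref{lem:realize} yields a resource in $\mathcal R_\gamma$ with these values of $u$, $e$ and $\eta$. Since $L>\alpha(1+m\alpha/e)$, we have $m\ell<\bar x$ by \eqref{eq:test}. Part 3 of Theorem~\ref{thm:common} completes the proof.
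\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
\textbf{Part 1.} This follows from \eqref{eq:optle} and part 3 of Theorem~\ref{thm:general}.

\medskip\noindent\textbf{Part 2.} In the first case, choose $\gamma\ge1$ at least as large as the elasticity of $p$ at each positive exit level, and note that $k^*(1,\gamma,1)<\frac12$. In both cases we then have $k_i\ge k^*(\alpha_i,\gamma,1)$ for all $i$. By Theorems~\ref{thm:common} and~\ref{thm:threshold}, $\xne$ is continuous and strictly decreasing on $[0,\bar t)$, with limit $\bar x_1$, where player $1$ has the least loss aversion index.

Recall that $\xopt$ is the untaxed investment of player $1$ alone. If $\bar x_1>0$, then Lemma~\ref{lem:suff} with $m=1$ gives $g_1(\bar x_1,0)>\bar x_1$. Applying \eqref{eq:sign} to the one-player game, we get $\xopt>\bar x_1$. This is also true if $\bar x_1=0$. By \eqref{eq:optle}, $\xopt\in(\bar x_1,\xne(0)]$, so it is achieved exactly once.

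\medskip\noindent\textbf{Part 3.} As $u\to\infty$, the quantity $\pi(1+u)=(1+u)/(1+ku^\alpha)$ tends to $\infty$ if $\alpha<1$. It tends to $1/k>2$ if $\alpha=1$ and $k<\frac12$. We can therefore fix $u>0$ and $\eta\in(0,1)$ with $\eta\pi(1+u)>1+\eta$.

Take the resource of Lemma~\ref{lem:realize}, and note that $\bar x=x^\circ$ does not depend on $\Lambda$. At $x=\bar x$ and $t=0$, the argument of $N$ and $D$ in \eqref{eq:ND} is $1/(\Lambda-1)$, which tends to $0$ as $\Lambda\to\infty$. Hence
\[
\alpha N-\bar xD\ \longrightarrow\ \alpha(1-\pi)-e\pi+\alpha\eta(1-\pi)=\alpha(1-\pi)\big[1+\eta-\eta\pi(1+u)\big]<0 .
\]
For large $\Lambda$ we thus have $0<\alpha N<\bar xD$, that is, $g(\bar x,0)<\bar x$. By \eqref{eq:sign} for the one-player game, $\xopt<\bar x$. Recall that $\xopt$ does not depend on $n$.

Since $\xopt<\bar x<y^t$ for all $t<\bar t$, the function $g(\xopt,\cdot)$ is positive and continuous on $[0,\bar t)$. By Lemma~\ref{lem:tax}, it is infinite near $\bar t$. It is therefore bounded below on $[0,\bar t)$ by some $\delta>0$. If $n\delta>\xopt$, then \eqref{eq:sign} gives $\xne(t)>\xopt$ for all $t<\bar t$. Since $\xne(t)=0<\xopt$ for $t\ge\bar t$, no tax rate achieves $\xopt$.
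\end{proof}

\end{document}
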